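\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\SK}{\mathrm S(K,N,\gamma)}
\newcommand{\im}[1]{\int_M{#1}\;d\mu}

\begin{document}
\title{On the spectral Bakry-Emery criterion:\\ sharp isoperimetric and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the Laplacian of a weighted manifold and $V$ the lowest eigenvalue of its $N$-dimensional Bakry-Emery tensor. We replace the bound $V\ge K>0$ by the non-local condition $-\gamma\,L+V\ge K$. We prove a L\'evy-Gromov isoperimetric inequality for all $\gamma<N/(N-1)$. The model profile is given by a first order differential equation and is optimal at every volume. For $\gamma\ge N/(N-1)$ no uniform isoperimetric inequality holds. We then show that the condition implies a uniform logarithmic Sobolev inequality if and only if $\gamma<N/(N-1)$ and $\gamma\le4/(N-1)$, and we compute the optimal constant in this whole range. The same constant is optimal in a family of Sobolev and generalized Poincar\'e inequalities. All estimates depend only on $K$, $N$ and $\gamma$. They follow from the fact that the spectral condition, although non-local, is inherited by a suitable decomposition of the measure into curved one-dimensional needles.
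\end{abstract}

\bigskip

A positive lower bound on the Ricci tensor, or on its weighted version, has two fundamental consequences. One is the logarithmic Sobolev inequality of Bakry and Emery \cite{BE}, together with the generalized Poincar\'e and Sobolev inequalities which surround it \cite{Beckner,BV,BGL}. The other is the isoperimetric inequality of L\'evy and Gromov \cite{Gromov,BL,Milman,Klartag,CM}. Both are sharp, and both require the lowest eigenvalue $V(x)$ of the curvature tensor to be at least $K$ at every point.

Dolbeault, Nazaret and Savar\'e \cite{DNS} proposed to assume only that the Schr\"odinger operator $-\gamma\,L+V$ is bounded below by $K$. On convex Euclidean domains they obtained Beckner's inequality of index $p\in(1,2]$ from this condition with $\gamma=2\,(p-1)/p$. The logarithmic Sobolev inequality corresponds to $p=1$, where their criterion becomes pointwise again. In finite dimension, non-local criteria were given by Licois and V\'eron \cite{LV} and by Dolbeault, Esteban and Loss \cite{DEL}. The criterion of \cite{DEL} is a variational problem over gradient fields. Combined with Kato's inequality, it gives a logarithmic Sobolev inequality under the spectral condition when $\gamma$ is small enough.

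The same condition has since become important in geometry, because it arises on stable minimal hypersurfaces \cite{SY,CLMS}. Several comparison theorems have been extended to it in dimension $n$: the diameter bound for $\gamma<4/(n-1)$ \cite{SY2,Xu}, the sharp volume bound for $\gamma\le(n-1)/(n-2)$ \cite{AX}, the splitting theorem \cite{APX}, and Cheng's eigenvalue estimate \cite{Jin}. To our knowledge, the L\'evy-Gromov inequality has not. The available isoperimetric estimates either weight perimeter and volume by powers of the unknown ground state \cite{AX}, or assume an integral or a Kato condition on the curvature \cite{Gallot,CR}.

\medskip Our first main result, Theorem~\ref{Thm:LG}, is that \emph{the eigenvalue bound alone implies a L\'evy-Gromov inequality, which is optimal at every volume and holds in the optimal range $\gamma<N/(N-1)$}. The model is not a sphere. For small volumes its profile is of Euclidean type if $\gamma<4/(N-1)$, with an explicit effective dimension. It is of Gaussian type if $\gamma=4/(N-1)$, and linear beyond. In particular, the criterion of \cite{DNS} with $p<2$ implies a dimension-free Cheeger inequality.

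Our second main result, Theorem~\ref{Thm:LSI}, states that \emph{in this range, the logarithmic Sobolev inequality holds exactly when $\gamma\le4/(N-1)$, with optimal constant}
\[
\frac{N-(N-1)\,\gamma}{N-1-(N-2)\,\gamma}\;K\;.
\]
For $\gamma=0$ this is the constant of Bakry and Emery. When $N$ is an integer, both theorems are already optimal among smooth unweighted metrics on the sphere $S^N$.

The proofs rest on a reduction to dimension one. We apply Klartag's needle decomposition \cite{Klartag} in a conformal metric built from a positive supersolution, and then measure lengths along the needles in the original metric. Treating a single geodesic in this way is an idea of Fischer-Colbrie \cite{FC} and of Shen and Ye \cite{SY,SY2}; see \cite{WY} for a related reparametrization. Here the supersolution becomes a free control on each needle, and the model profile comes from the resulting optimal control problem. For the logarithmic Sobolev inequality we use a weighted fast diffusion flow, following \cite{Demange,DEL}.

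\section{Reduction of the spectral criterion to dimension one}

\subsection{Setting and preliminary observations}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n$. Its boundary is either empty, or smooth with nonnegative second fundamental form. If $n=1$, we take for $M$ an interval. Let $d\mu=e^{-F}\,d\mathrm{vol}_g$ be a probability measure, with $F$ smooth, and let $L:=\Delta-\nabla F\cdot\nabla$. For $\max\{n,2\}\le N\le\infty$, denote by $V(x)$ the lowest eigenvalue of
\[
\Ric+\nabla^2F-\frac{dF\otimes dF}{N-n}\;.
\]
If $N=n$, then $F$ is constant and the last term is omitted. We always assume that the negative part of $V$ is in $L^2(\mu)$, which is automatic if $M$ is compact or $V$ is bounded below. We write
\[
k:=N-1\;,
\]
and expressions involving $N=\infty$ are understood as limits. For $K>0$ and $\gamma>0$, we say that \emph{$\SK$ holds} if
\begin{equation}\label{S}
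\im{\big(\gamma\,|\nabla\zeta|^2+V\,\zeta^2\big)}\ge K\im{\zeta^2}\quad\forall\;\zeta\in C_c^\infty(M)\;.
\end{equation}
Test functions need not vanish on $\partial M$. The condition $\lambda_1(p)\ge K$ of \cite{DNS} is $\mathrm S(K,\infty,2\,(p-1)/p)$.

If some $u>0$ satisfies $\gamma\,Lu\le(V-K)\,u$ with Neumann boundary conditions, then \eqref{S} holds: multiply by $\zeta^2/u$ and integrate by parts. We need a converse in which $u$ is bounded below.

\begin{lem}\label{Lem:u}
Assume $\SK$ and let $0<K'<K$. There is a smooth function $U\ge0$, satisfying Neumann boundary conditions, such that
\begin{equation}\label{U}
LU+\frac1\gamma\,|\nabla U|^2\le V-K'\;.
\end{equation}
\end{lem}

\begin{proof}
Let $\varepsilon=(K-K')/2$. Choose smooth functions $V_1$ and $G$ with $V-\varepsilon\le V_1\le V$ and $(K'-V_1)_+\le G\in L^2(\mu)$. The quadratic form of $-\gamma\,L+V_1-K'$ is bounded below by $\varepsilon$. Exhaust $M$ by relatively compact open sets $\Omega_j$, and let $z_j$ minimize
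\[
\im{\big(\gamma\,|\nabla z|^2+(V_1-K')\,z^2-2\,G\,z\big)}
\]
on the $H^1$ closure of $C_c^\infty(\Omega_j)$. The minimizer is unique and $|z_j|$ is also a minimizer, so $z_j\ge0$. Moreover $\|z_j\|_2\le\|G\|_2/\varepsilon$. By local elliptic estimates, a subsequence converges to a smooth solution $z\ge0$ of $-\gamma\,Lz+(V_1-K')\,z=G$ with Neumann boundary conditions. Then $u=1+z$ satisfies $\gamma\,Lu\le(V-K')\,u$, and $U=\gamma\log u$ satisfies \eqref{U}.
\end{proof}

The one-dimensional objects of the paper are defined through the quadratic form
\[
Q(\phi,\sigma):=\frac{\phi^2}k+\phi\,\psi+\frac{\psi^2}\gamma\;,\quad\mbox{where}\quad\psi:=\sigma-\phi\;.
\]
A \emph{$K$-needle} is an open interval with a probability measure $\nu$ proportional to $w(s)\,ds$, where $w$ is smooth and positive, such that some smooth function $\sigma$ satisfies
\begin{equation}\label{Needle}
\sigma'+K+Q(\phi,\sigma)\le0\;,\qquad\phi:=\frac{w'}w\;.
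\end{equation}
This property is preserved by restriction to a subinterval. It is also preserved by reflection, which changes the signs of $\phi$ and $\sigma$. A dilation reduces it to the case $K=1$. To see its meaning, note that on an interval with weight $w$ we have $V=-\phi'-\phi^2/k$. If $\psi=\gamma\,u'/u$, then
\begin{equation}\label{OneD}
V-\gamma\,\frac{Lu}u=-\,\sigma'-Q(\phi,\sigma)\;.
\end{equation}

Our inequalities hold in the range
\begin{equation}\label{Range}
0<\gamma<\frac N{N-1}=1+\frac1k\;.
\end{equation}
In this range $\gamma<2$, and we can write
\[
Q(\phi,\sigma)=A\,(\phi-\beta\,\sigma)^2+\kappa\,\sigma^2\,,\qquad A:=\frac1k+\frac1\gamma-1\;,\quad\beta:=\frac{2-\gamma}{2\,\gamma\,A}\;,\quad\kappa:=\frac1A\Big(\frac1{k\,\gamma}-\frac14\Big)\,.
\]
The constants $A$ and $\beta$ are positive, and $\kappa$ has the sign of $4/k-\gamma$. Minimizing in $\phi$, we find
\begin{equation}\label{Theta}
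Q(\phi,\sigma)+\phi\,\sigma\ge\theta\,\sigma^2\,,\qquad\theta:=\kappa+\beta-\frac1{4\,A}=\frac{N-(N-1)\,\gamma}{N-1-(N-2)\,\gamma}\;.
\end{equation}
We have $0<\theta\le1+1/k$, where the upper bound follows by taking $\phi=\sigma$.

If moreover $\gamma<4/k$, then $Q$ is positive definite and we define the \emph{effective dimension}
\begin{equation}\label{Ngamma}
N_\gamma:=1+\max_{\phi\in\R}\frac\phi{Q(\phi,1)}\;.
\end{equation}
The polynomial $(N_\gamma-1)\,Q(\phi,1)-\phi$ has zero discriminant. Hence $N_\gamma$ is the larger root of
\[
4\,(N_\gamma-1)\,(N_\gamma-N)=\gamma\,(N-1)\,(N_\gamma-2)^2\,.
\]
Thus $N_\gamma=2$ if $N=2$, and $N_\gamma>N$ otherwise.

\subsection{A localization result}

We use Klartag's theorem \cite{Klartag} in the following form.

\medskip\noindent\emph{Let $(X,\tilde g)$ be a Riemannian manifold of dimension $n\ge2$ in which any two points are joined by a minimizing geodesic. Let $\mu=\varrho\,\mathrm{vol}_{\tilde g}$ be a probability measure, with $\varrho$ smooth and positive. Let $\xi\in L^1(\mu)$ have bounded support and zero mean. Then there is a disintegration $\mu=\int\mu_\alpha\,d\mathsf P(\alpha)$ into probability measures such that, for almost every $\alpha$, $\int\xi\,d\mu_\alpha=0$ and $\mu_\alpha$ is either a Dirac mass or is carried by an open minimizing geodesic $c$. In the second case, its density with respect to arclength is proportional to $\varrho\,j$, where $j$ is smooth and positive and $\tilde H=\dot j/j$ satisfies}
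\begin{equation}\label{Riccati}
\dot{\tilde H}+\frac{\tilde H^2}{n-1}+\Ric_{\tilde g}(\dot c,\dot c)\le0\;.
\end{equation}

This is \cite[Theorem 1.2]{Klartag} as it is proved there, before a curvature bound is inserted. The construction of the disintegration uses no curvature assumption. The function $j$ is the determinant of a family of normal Jacobi fields with symmetric shape operator (see \cite[Chapter 3]{Klartag}), and \eqref{Riccati} comes from the trace of their Riccati equation.

Let $n\ge2$, take $U$ from Lemma~\ref{Lem:u}, and set
\[
\tilde g:=e^{2U}g\;.
\]
This metric is complete because $U\ge0$. By the Neumann condition, the second fundamental form of $\partial M$ remains nonnegative. Hence any two interior points are joined by a minimizing $\tilde g$-geodesic which lies in the interior \cite{BGS}. Klartag's theorem therefore applies to the interior of $M$, with $\varrho=e^{-F-nU}$.

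Parametrize one of the geodesics by its $g$-arclength $s$, and denote $d/ds$ by a prime. Let $\mathsf e$ be its $g$-unit tangent vector and let $\psi:=U'$. Since the $\tilde g$-arclength element is $e^U\,ds$, the density of $\mu_\alpha$ with respect to $ds$ is proportional to $w=e^{-F-(n-1)U}j$. With $H:=j'/j-(n-1)\,\psi$, we have
\[
\phi=\frac{w'}w=H-F'\,,\qquad\tilde H=e^{-U}\big(H+(n-1)\,\psi\big)\,.
\]
In terms of $g$, the geodesic equation reads $\nabla_{\mathsf e}\mathsf e=\nabla U-\psi\,\mathsf e$. Therefore
\begin{equation}\label{Second}
\psi'=\nabla^2U(\mathsf e,\mathsf e)+|\nabla U|^2-\psi^2\,,\qquad F''=\nabla^2F(\mathsf e,\mathsf e)+\nabla F\cdot\nabla U-F'\,\psi\;.
\end{equation}
The formula for a conformal change,
\[
\Ric_{\tilde g}=\Ric-(n-2)\,\big(\nabla^2U-dU\otimes dU\big)-\big(\Delta U+(n-2)\,|\nabla U|^2\big)\,g\;,
\]
now gives $e^{2U}\,\Ric_{\tilde g}(\dot c,\dot c)=\Ric(\mathsf e,\mathsf e)-(n-2)\,\psi'-\Delta U$. On the other hand,
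\[
e^{2U}\Big(\dot{\tilde H}+\frac{\tilde H^2}{n-1}\Big)=H'+(n-1)\,\psi'+\frac{H^2}{n-1}+H\,\psi\;.
\]
Hence \eqref{Riccati} becomes
\[
(H+\psi)'+\frac{H^2}{n-1}+H\,\psi+\Ric(\mathsf e,\mathsf e)-\Delta U\le0\;.
\]
Let $\sigma:=\phi+\psi=H+\psi-F'$. By the second identity in \eqref{Second},
\[
\sigma'+\frac{H^2}{n-1}+\phi\,\psi+(\Ric+\nabla^2F)(\mathsf e,\mathsf e)-LU\le0\;.
\]
By the definition of $V$ and the Cauchy-Schwarz inequality,
\[
\frac{H^2}{n-1}+(\Ric+\nabla^2F)(\mathsf e,\mathsf e)\ge\frac{H^2}{n-1}+\frac{F'^2}{N-n}+V\ge\frac{\phi^2}k+V\;.
\]
Finally, \eqref{U} gives $V-LU\ge K'+\psi^2/\gamma$. Altogether,
\begin{equation}\label{Local}
\sigma'+K'+Q(\phi,\sigma)\le0\;.
\end{equation}

\begin{thm}\label{Thm:Loc}
Assume $\SK$. Let $0<K'<K$, $\xi\in L^1(\mu)$ and $\varepsilon>0$. There is a disintegration $\mu=\int\mu_\alpha\,d\mathsf P(\alpha)$ such that
\[
\int\Big|\int\xi\,d\mu_\alpha-\int\xi\,d\mu\,\Big|\;d\mathsf P(\alpha)\le\varepsilon\;,
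\]
and almost every $\mu_\alpha$ is a Dirac mass or the image of a $K'$-needle under a curve of unit speed for~$g$.
\end{thm}

\begin{proof}
If $n=1$, the interior of $M$ is itself a $K'$-needle, by Lemma~\ref{Lem:u} and \eqref{OneD}. If $n\ge2$, choose a compactly supported function of zero mean at $L^1$ distance at most $\varepsilon$ from $\xi-\int\xi\,d\mu$. Apply Klartag's theorem to this function in the metric $\tilde g$, and use \eqref{Local}.
\end{proof}

\subsection{From needles back to manifolds}

The next lemma shows that the reduction loses nothing. It holds for all $\gamma>0$. Thin warped products were used for a similar purpose in \cite{Milman}.

\begin{lem}\label{Lem:Real}
Let $w$ be the density of a $K$-needle, $[s_0,s_1]$ a compact subinterval and $\varepsilon>0$. There is a compact space satisfying $\SK$, and a function $s$ on it with $|\nabla s|=1$ almost everywhere, whose law has a density proportional to a function $\hat w$ such that
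\[
\hat w=w\quad\mbox{on}\quad[s_0,s_1]\;,\qquad\int_{\R\setminus[s_0,s_1]}\hat w\,ds<\varepsilon\;.
\]
The space can be chosen to be a weighted interval. If $N$ is an integer, it can also be chosen to be $S^N$ with a smooth metric and $F$ constant.
\end{lem}

\begin{proof}
We describe the construction at $s_1$; the other end is treated in the same way. Let $\mathcal K:=-\sigma'-Q(\phi,\sigma)\ge K$. On $[s_1,s_1+\delta]$, multiply $\psi$ by a cutoff function which equals $1$ near $s_1$ and $0$ near $s_1+\delta$. With this new $\psi$, redefine $\sigma$, $\phi$ and $\hat w$ by
\[
\sigma'=-\,\mathcal K-Q(\sigma-\psi,\sigma)\;,\qquad\hat w'/\hat w=\phi=\sigma-\psi\;,
\]
keeping their values at $s_1$. These functions remain bounded as $\delta\to0$, so the added mass is $O(\delta)$. The function $u=\exp(\gamma^{-1}\!\int\psi)$ is constant near both ends. By \eqref{OneD}, the resulting interval satisfies $\SK$.

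Now let $N$ be an integer. Continue beyond $s_1+\delta$ with $\psi=0$, so that $r_0:=\hat w^{1/k}$ solves $k\,r_0''=-\,\mathcal K\,r_0$. Fix a large $\omega$, with $\omega^2>K$. Increase $\mathcal K$ to the value $k\,\omega^2$ on an interval of length at most $\delta$, short enough for $r_0$ to stay positive. Then keep $\mathcal K$ constant until $r_0$ vanishes. We call this last part the cap. Its length is at most $\pi/\omega$, and $\phi$ decreases beyond $s_1+\delta$. Hence the added mass is $O(\delta+1/\omega)$.

Consider the metric $ds^2+r^2\,g_{S^k}$, where $r=\eta\,r_0$ and $\eta>0$ is small. The eigenvalues of its Ricci tensor are
\[
-\,k\,\frac{r''}r=-\,\phi'-\frac{\phi^2}k\qquad\mbox{and}\qquad-\frac{r''}r+(k-1)\,\frac{1-r'^2}{r^2}\;.
\]
Outside the caps, the first one is the lowest when $\eta$ is small, so $V-\gamma\,\Delta u/u\ge K$ by \eqref{OneD}. In the caps, $u$ is constant and $\omega^2r^2+r'^2<1$ for small $\eta$, so $V\ge\omega^2>K$.

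It remains to round the two conical tips. At a point close to a tip, define $\Lambda>\omega$ by $\Lambda^2r^2+r'^2=1$, and continue $r$ from there as a $C^1$ function solving $r''=-\Lambda^2r$. This closes the manifold with a round cap, whose volume tends to $0$ as the point approaches the tip. Finally, smooth the jump of $r''$ while keeping the strict inequalities $-r''/r>K$ and $|r'|<1$ near it.
\end{proof}

Thus an inequality among those considered below, if valid with a fixed constant on all these spaces, passes to every $K$-needle. It does so for half-lines, and for Lipschitz functions which are constant near each end of the needle.

\subsection{Three examples}\label{Sec:Ex}

\subsubsection*{1) Powers of the sine}
Suppose that $Q(b,c)=c>0$ and $b>-1$, and let $\omega^2=K/c$. Then
\[
w=\sin^b(\omega\,s)\;,\qquad\sigma=c\,\omega\cot(\omega\,s)\;,\qquad0<s<\pi/\omega\;,
\]
give equality in \eqref{Needle}. The function $\cos(\omega\,s)$ has zero mean and Rayleigh quotient $(b+1)\,K/c$. We shall use two choices of $(b,c)$.

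(a) If $N<\infty$ and \eqref{Range} holds, take $b=k\,(1-\gamma)$ and $c=b+\gamma$. The Rayleigh quotient is $\theta\,K$. If $N=\infty$, then $\theta=1$, and the same quotient is obtained with the function $s$ and the Gaussian needle $\phi=\sigma=-K\,s$.

(b) If moreover $\gamma<4/k$, let $\phi_0$ achieve the maximum in \eqref{Ngamma}. Take $c=1/Q(\phi_0,1)$ and $b=c\,\phi_0=N_\gamma-1$.

\subsubsection*{2) Exponential measures}
If $\gamma>4/k$, then $Q$ takes negative values. Since $Q$ is even and $Q(0,\sigma)\ge0$, there are constants $\phi<0$ and $\sigma$ with $Q(\phi,\sigma)=-K$. Hence $w=e^{\phi s}$ on $(0,\infty)$ defines a $K$-needle.

\subsubsection*{3) A notch}
If $N=\infty$ and $\gamma=1$, then $Q=\sigma\,(\sigma-\phi)$. For any $\varepsilon>0$, take $w=(s^2+\varepsilon^2)^{1/4}$ and $\sigma=-4\,s$ on $(-1/4,1/4)$. Then $\sigma'+Q\le-4+16\,s^2+2\le-1$, so this is a $1$-needle.

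\section{A spectral L\'evy-Gromov inequality}

\subsection{The model profile}

In this subsection we assume \eqref{Range} and take $K=1$. We ask how much mass a needle can carry to the right of a point at which $w=1$ and $\sigma=h$. Let $h_*:=\infty$ if $\kappa\ge0$, and $h_*:=|\kappa|^{-1/2}$ if $\kappa<0$. The answer is a function $J(h)$ which solves
\begin{equation}\label{ODE}
(1+\kappa\,h^2)\,J'-\frac{J^2}{4\,A\,J'}=1+\beta\,h\,J\quad\mbox{on}\quad(-\infty,h_*)\;,
\end{equation}
with the conditions
\begin{equation}\label{Cond}
J>0\;,\quad J'>0\;,\quad1+\kappa\,h^2+\frac{J^2}{4\,A\,J'^2}>0\;,\qquad J(h)=O(1/|h|)\quad\mbox{as}\quad h\to-\infty\;.
\end{equation}
The third condition is automatic if $\kappa\ge0$. For $J'>0$, Equation~\eqref{ODE} is equivalent to the Bellman equation
\begin{equation}\label{Bellman}
\min_{\phi\in\R}\Big[J'(h)\,\big(1+Q(\phi,h)\big)-1-\phi\,J(h)\Big]=0\;.
\end{equation}
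The minimum is achieved at $\phi_*(h):=\beta\,h+J/(2\,A\,J')$, and the third condition in \eqref{Cond} says that $1+Q(\phi_*(h),h)>0$.

\begin{lem}\label{Lem:J}
Problem \eqref{ODE}--\eqref{Cond} has a unique smooth solution. It has the following properties.
\begin{enumerate}
\item[\rm(i)] If $(w,\sigma)$ satisfies \eqref{Needle} with $K=1$ on $[s_0,s_1)$ and $\sigma(s_0)<h_*$, then
\[
\int_{s_0}^{s_1}w\,ds\le w(s_0)\,J\big(\sigma(s_0)\big)\;.
\]
\item[\rm(ii)] For every $h<h_*$, there is a pair with $\sigma(s_0)=h$ for which equality holds both in \eqref{Needle} and in~{\rm(i)}.
\item[\rm(iii)] For $h<0$,
\[
J_-(h):=\frac{|h|}{1+(1+1/k)\,h^2}\le J(h)\le\frac1{\theta\,|h|}=:J_+(h)\;.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Existence and} (iii). Let $\mathcal O$ be the open set of all $(h,y)\in\R\times(0,\infty)$ such that $1+Q(\phi,h)>0$ for every $\phi\ge-1/y$. On $\mathcal O$, define
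\[
\Phi(h,y):=\max_{\phi\ge-1/y}\frac{1+\phi\,y}{1+Q(\phi,h)}\;.
\]
The maximum is positive and is achieved at an interior point. At this point, the convex quadratic polynomial $\phi\mapsto\Phi\,(1+Q(\phi,h))-1-\phi\,y$ has a local minimum equal to $0$, hence a global one. The derivative of this minimum with respect to $\Phi$ is $1+Q>0$, so $\Phi$ is smooth by the implicit function theorem. It follows that every solution of $J'=\Phi(h,J)$ satisfies \eqref{Bellman} and the first three conditions in \eqref{Cond}.

The set $\mathcal O$ contains the strip $|h|<h_*$. It also contains the region $h<0$, $y\ge J_-(h)$. This needs a proof only if $\kappa<0$, in which case $k>3$. In this region, $\phi\ge-1/y$ implies $\psi=h-\phi\le(1+h^2/k)/|h|$. Now
\[
1+Q(\phi,h)=1+\frac{h^2}k+\Big(1-\frac2k\Big)\,h\,\psi+A\,\psi^2
\]
is positive if $\psi\le0$, and is at least $A\,\psi^2$ if $0<\psi\le(1+h^2/k)/|h|$.

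For $h<0$ we have $J_-<J_+$, since $\theta\le1+1/k$. The choice $\phi=h$ gives
\[
\Phi(h,J_-)\ge\frac1{1+(1+1/k)\,h^2}>J_-'\;.
\]
By \eqref{Theta}, $1+\phi\,J_+\le J_+'\,Q(\phi,h)$, so $\Phi(h,J_+)<J_+'$. Hence the solution which starts from $J_-(-i)$ at $h=-i$ stays between $J_-$ and $J_+$ on $[-i,0)$. As $i\to\infty$, these solutions increase to a solution on $(-\infty,0)$ which satisfies (iii). In the strip, $0<\Phi\le C\,(1+y)$ locally uniformly in $h$. The solution therefore extends to $(-\infty,h_*)$.

\smallskip In the rest of the proof, $J$ is any solution of \eqref{ODE}--\eqref{Cond}.

\smallskip\emph{Proof of} (i). We have $\sigma'<0$ whenever $|\sigma|<h_*$, so $\sigma$ stays below $h_*$. By \eqref{Needle} and \eqref{Bellman},
\begin{equation}\label{Tail}
\big(w\,J(\sigma)\big)'\le w\,\Big[\phi\,J(\sigma)-J'(\sigma)\,\big(1+Q(\phi,\sigma)\big)\Big]\le-\,w\;.
\end{equation}
An integration gives (i).

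\smallskip\emph{Proof of} (ii). Solve $\sigma'=-1-Q(\phi_*(\sigma),\sigma)$ with $\sigma(s_0)=h$ on a maximal interval $[s_0,s_1)$, and let $w'/w=\phi_*(\sigma)$. By \eqref{Cond}, $\sigma$ decreases to $-\infty$. Equality holds in \eqref{Tail}, so we only have to show that $w\,J(\sigma)\to0$ at $s_1$.

Taking $\phi=0$ in \eqref{Bellman} gives $J'(\sigma)\ge1/(1+\sigma^2/\gamma)$. Hence $\phi_*(\sigma)=O(|\sigma|)$ and $1+Q(\phi_*(\sigma),\sigma)=O(\sigma^2)$ as $\sigma\to-\infty$. The logarithmic derivative of $w\,J(\sigma)$ is $-1/J(\sigma)$, and
\[
\int_{s_0}^{s_1}\frac{ds}{J(\sigma)}=\int_{-\infty}^h\frac{d\sigma}{J(\sigma)\,\big(1+Q(\phi_*(\sigma),\sigma)\big)}=\infty\;,
\]
because the last denominator is $O(|\sigma|)$. This proves (ii).

Finally, (i) and (ii) express $J(h)$ as a maximum over all pairs $(w,\sigma)$, which proves uniqueness.
\end{proof}

We next find the behavior of $J$ as $h\to h_*$. If $\kappa>0$, we substitute $h\,\phi$ for $\phi$ in \eqref{Bellman} and obtain
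\[
\frac{J'}J=\frac1h\,\max_{\phi\in\R}\frac{\phi+1/(h\,J)}{Q(\phi,1)+h^{-2}}=\frac{N_\gamma-1}h+O(h^{-2})\;.
\]
If $\kappa=0$, solving \eqref{ODE} for $J'$ gives $J'/J=\beta\,h+O(1)$. If $\kappa<0$, then $J'\ge1/(1+\kappa\,h^2)$ on $[0,h_*)$. In these three cases, respectively,
\begin{equation}\label{Growth}
J(h)\asymp h^{N_\gamma-1}\,,\qquad\log J(h)\sim\frac\beta2\,h^2\,,\qquad J(h)\to\infty\;.
\end{equation}
Here $\asymp$ means that the ratio is bounded above and below by positive constants depending on $N$ and $\gamma$.

In all cases, $h\mapsto J(h)/(J(h)+J(-h))$ is thus an increasing bijection from $(-h_*,h_*)$ onto $(0,1)$. We define the \emph{model profile} $I=I_{N,\gamma}$ by $I(0)=I(1)=0$ and
\begin{equation}\label{Profile}
I\left(\frac{J(h)}{J(h)+J(-h)}\right):=\frac1{J(h)+J(-h)}\;,\qquad|h|<h_*\;.
\end{equation}
It is continuous on $[0,1]$ and satisfies $I(1-x)=I(x)$. The ratio $I(x)/x=1/J(h)$ is decreasing, so
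\begin{equation}\label{Subadd}
I\Big(\sum_ix_i\Big)\le\sum_iI(x_i)\quad\mbox{if}\quad x_i\ge0\;,\quad\sum_ix_i\le1\;.
\end{equation}
For $\gamma=0$, Equation~\eqref{ODE} formally becomes $(1+h^2/k)\,J'=1+h\,J$. This is the equation for the ratio of volume to area of spherical caps, or of Gaussian half-spaces if $N=\infty$, and \eqref{Profile} is then the classical profile.

\subsection{The isoperimetric inequality}

For a Borel set $E$, let $E^r$ be its open $r$-neighborhood and $\mu^+(E):=\liminf_{r\to0_+}\mu(E^r\setminus E)/r$.

\begin{thm}\label{Thm:LG}
Let $K>0$, $N\in[2,\infty]$ and $0<\gamma<N/(N-1)$. If $\SK$ holds, then every Borel set $E\subset M$ satisfies
\[
\mu^+(E)\ge\sqrt K\;I_{N,\gamma}\big(\mu(E)\big)\;.
\]
For every $x\in(0,1)$, the infimum of $\mu^+(E)$ over all spaces satisfying $\SK$ and all sets of measure $x$ is equal to $\sqrt K\,I_{N,\gamma}(x)$. If $\gamma\ge N/(N-1)$, this infimum is $0$. When $N$ is an integer, both infima are unchanged if only smooth unweighted metrics on $S^N$ are allowed.
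\end{thm}

\begin{proof}
\emph{The inequality on a needle.} Consider a $1$-needle with $\int w=1$, and let $m(s)$ be the mass to the right of $s$. Fix $s$, and let $h$ be the parameter which corresponds to $m(s)$ in \eqref{Profile}. If $\sigma(s)\le h$, then Lemma~\ref{Lem:J} gives $w(s)\ge m(s)/J(h)$. If $\sigma(s)\ge h$, the same lemma applied to the reflected needle gives $w(s)\ge(1-m(s))/J(-h)$. In both cases,
\[
w(s)\ge I\big(m(s)\big)\;.
\]

We pass from half-lines to a general set $E$ by subadditivity, as in \cite{BH}. If $\nu^+(E)$ is finite, then $E$ and its closure have the same measure, so we may assume that $E$ is closed and nonempty. Let $(a_i,b_i)$ be the components of its complement. Each of their endpoints which is interior to the needle contributes at least the value of $w$ there to $\nu^+(E)$. At the ends of the needle, $I(m)=0$. By the symmetry of $I$ and \eqref{Subadd},
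\begin{align*}
\nu^+(E)&\ge\sum_i\Big[I\big(1-m(a_i)\big)+I\big(m(b_i)\big)\Big]\\
&\ge\sum_iI\big(m(a_i)-m(b_i)\big)\ge I\big(1-\nu(E)\big)=I\big(\nu(E)\big)\;.
\end{align*}
By scaling, $\nu^+(E)\ge\sqrt{K'}\,I(\nu(E))$ on a $K'$-needle.

\smallskip\emph{The inequality on $M$.} Apply Theorem~\ref{Thm:Loc} with $\xi=\mathbf 1_E$. A curve $c$ of unit speed is $1$-Lipschitz, so $c^{-1}(E^r)\supset(c^{-1}(E))^r$. For a Dirac mass, $I(\mu_\alpha(E))=0$. Fatou's lemma therefore gives
\[
\mu^+(E)\ge\sqrt{K'}\int I\big(\mu_\alpha(E)\big)\,d\mathsf P(\alpha)\;.
\]
Since $I$ is continuous, the integral tends to $I(\mu(E))$ as $\varepsilon\to0$. We then let $K'\to K$.

\smallskip\emph{Optimality.} Let $K=1$, and let $h$ correspond to $x$ in \eqref{Profile}. On $s\ge0$, take the extremal pair of Lemma~\ref{Lem:J}~(ii) for the value $h$. On $s\le0$, take the reflection of the extremal pair for $-h$. Normalize both by $w(0)=1$. Then $w$ and $\sigma$ are continuous, and the two sides have masses $J(h)$ and $J(-h)$. After normalization, $\{s>0\}$ has measure $x$ and boundary measure $I(x)$.

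The function $\phi$ may jump at $0$. On a large compact subinterval, replace it by mollifications $\phi_i$, and solve $\sigma_i'=-1-Q(\phi_i,\sigma_i)$ and $w_i'=\phi_i\,w_i$ with the same data at $0$. The $\phi_i$ are uniformly bounded and converge in $L^1$. By Gronwall's lemma, these solutions exist on the whole subinterval for large $i$ and converge uniformly to $(\sigma,w)$. Lemma~\ref{Lem:Real} now gives spaces and sets $\{s>s_i\}$, with $s_i\to0$, which have measure $x$ and boundary measure tending to $I(x)$.

\smallskip\emph{The case $\gamma\ge N/(N-1)$.} Condition \eqref{S} becomes weaker as $\gamma$ increases. If $N<\infty$, use Example~1(a) with a parameter $\gamma'$ increasing to $N/(N-1)$. Then $b\to-1$ and $\omega^2\to k\,K$. We have $w=1$ at the midpoint, while the mass on each side tends to infinity. If $N=\infty$, use Example~3 with $\varepsilon\to0$. In both cases we can shorten one side so that the fraction of mass to the right of the central point is $x$. The normalized density at that point tends to $0$, and Lemma~\ref{Lem:Real} concludes the proof.
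\end{proof}

\subsection{Three regimes and their consequences}

Let $x=J(-h)/(J(h)+J(-h))$ with $h\to h_*$, so that $I(x)=x/J(-h)$. Lemma~\ref{Lem:J}~(iii) and \eqref{Growth} show that, under \eqref{Range} and as $x\to0_+$,
\begin{equation}\label{Regimes}
I_{N,\gamma}(x)\asymp\begin{cases}x^{1-1/N_\gamma}&\mbox{if }\gamma<4/(N-1)\;,\\ x\,\sqrt{\log(1/x)}&\mbox{if }\gamma=4/(N-1)\;,\\ x&\mbox{if }\gamma>4/(N-1)\;.\end{cases}
\end{equation}
The last two regimes occur only if $N>4$.

\begin{cor}\label{Cor:Sobolev}
Assume $\SK$ with $\gamma<\min\{N,4\}/(N-1)$. Then every ball $B_r$ satisfies
\[
\mu(B_r)\ge\min\big\{\tfrac12\,,\,c\,(\sqrt K\,r)^{N_\gamma}\big\}\;.
\]
In particular, these spaces form a precompact family for the Gromov-Hausdorff distance. If $N>2$, then also
\[
\Big\|f-\im f\Big\|_{2N_\gamma/(N_\gamma-2)}^2\le\frac CK\im{|\nabla f|^2}\quad\forall\;f\in H^1(\mu)\;,
\]
and no such inequality holds with a larger exponent. The positive constants $c$ and $C$ depend only on $N$ and $\gamma$.
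\end{cor}

\begin{proof}
By \eqref{Regimes}, $\mu^+(E)\ge c\,\sqrt K\,\mu(E)^{1-1/N_\gamma}$ whenever $\mu(E)\le1/2$. Integrating this along concentric balls gives the volume bound. It bounds the number of disjoint balls of any given radius, and so gives precompactness. The Sobolev inequality follows in the usual way from the co-area formula, applied to powers of the positive and negative parts of $f$ minus a median \cite{BH,BGL}. A larger exponent fails on the needle $\sin^{N_\gamma-1}(\omega\,s)$ of Example~1(b), as one sees by concentrating a test function at $s=0$. Lemma~\ref{Lem:Real} transfers this failure to manifolds.
\end{proof}

In the setting of \cite{DNS}, the constant can be estimated explicitly.

\begin{cor}\label{Cor:Cheeger}
If $\mathrm S(K,\infty,2\,(p-1)/p)$ holds for some $p\in(1,2)$, then
\[
\mu^+(E)\ge\sqrt{\big(1-\tfrac p2\big)\,K}\;\min\big\{\mu(E),1-\mu(E)\big\}\;.
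\]
\end{cor}

\begin{proof}
Since $I(x)/x\ge1/J(0)$ for $x\le1/2$, it is enough to show that $J(0)\le1/a$, where $a>0$ is given by $a^2=A/(2\,A+1)=1-p/2$. For $h\le0$, let $\bar J(h):=1/(a-h/2)$. With $\psi=h-\phi$ we have $Q=h\,\psi+A\,\psi^2$, and
\[
\frac{\bar J'\,(1+Q)-1-\phi\,\bar J}{\bar J^2}=\frac12-a^2+\frac{h^2}4+a\,\psi+\frac A2\,\psi^2\ge\frac12-a^2\,\Big(1+\frac1{2\,A}\Big)=0\;.
\]
Hence \eqref{Tail} holds with $\bar J$ in place of $J$ along the extremal pair which starts from $h=0$. An integration gives $J(0)\le\bar J(0)$.
\end{proof}

\section{Logarithmic Sobolev inequalities and nonlinear diffusions}

\subsection{A computation along the fast diffusion flow}

Assume \eqref{Range}. For a probability measure and $q\in[1,\infty)$, define
\[
\mathcal E_q[f]:=\frac{\|f\|_q^2-\|f\|_2^2}{q-2}\quad\mbox{if}\quad q\ne2\;,\qquad\mathcal E_2[f]:=\frac12\int f^2\log\frac{f^2}{\|f\|_2^2}\;.
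\]
We consider exponents such that
\begin{equation}\label{qgamma}
1\le q\le q_\gamma:=\frac{2\,N-(N-1)\,\gamma}{N-2}\;,
\end{equation}
where $q_\gamma=\infty$ if $N=2$, and $q_\gamma=2-\gamma$ if $N=\infty$. Observe that $q_\gamma\ge2$ if and only if $\gamma\le4/(N-1)$.

We work on a compact subinterval of a $K$-needle, with normalized measure $\nu$ and $Lf=f''+\phi\,f'$. If $N<\infty$, let
\[
b:=k\,(1-\gamma)>-1\;,\qquad\tau:=\frac{q-1}{b+3}\;.
\]
Then \eqref{qgamma} means that $\tau\ge0$ and $(k-1)\,\tau\le1$. If $N=\infty$, let $\tau:=0$. Set $m:=1-2\,\tau/q\in(0,1]$, and let $v=f^q$ solve
\[
v_t=\frac1m\,Lv^m
\]
with Neumann boundary conditions. We take an initial datum which is smooth, positive, and constant near each endpoint. By the maximum principle, $v$ stays between two positive constants. The equation is thus uniformly parabolic and has a global smooth solution \cite{Vazquez}. The norm $\|f\|_q$ is conserved.

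Define
\[
\zeta:=f^{-\tau}f'\,,\qquad X:=\zeta'\,,\qquad W:=\phi\,\zeta\;,\qquad Y:=\zeta\,f'/f\;.
\]
Then $\zeta$ vanishes at the endpoints, and
\[
Lf=f^\tau\,(X+W+\tau\,Y)\;,\qquad f_t=f^{-\tau}\,\big(X+W+(q-1-\tau)\,Y\big)\;.
\]
Integrations by parts give
\begin{equation}\label{Derivatives}
\frac d{dt}\,\mathcal E_q[f]=-\,2\int\zeta^2\,d\nu\;,\qquad\frac d{dt}\int f'^2\,d\nu=-\,2\int P\,d\nu\;,
\end{equation}
where
\[
P:=(X+W+\tau\,Y)\,\big(X+W+(q-1-\tau)\,Y\big)\;.
\]

We use two more integrations by parts. First, \eqref{Needle} gives
\[
\frac{(\sigma\,\zeta^2\,w)'}w\le-\,K\,\zeta^2+\Big(1-\frac1k\Big)\,W^2+2\,X\,W+2\,\psi\,\zeta\,X-\frac{\psi^2\,\zeta^2}\gamma\;.
\]
The sum of the last two terms is at most $\gamma\,X^2$. Hence
\begin{equation}\label{R}
K\int\zeta^2\,d\nu\le\int R\,d\nu\;,\qquad R:=\gamma\,X^2+2\,X\,W+\Big(1-\frac1k\Big)\,W^2\,.
\end{equation}
Second, integrating $(f^{\tau-1}\,\zeta^3\,w)'$ gives
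\begin{equation}\label{Z}
\int Z\,d\nu=0\;,\qquad Z:=Y\,\big(3\,X+W-(1-\tau)\,Y\big)\;.
\end{equation}

Let $N<\infty$, and set $\ell:=k\,(b+\gamma)=1+(k-1)\,(b+1)>0$. Since $\theta=(b+1)/(b+\gamma)$ and $q-1=(b+3)\,\tau$, a comparison of coefficients shows that
\begin{align*}
(X+W)^2-\theta\,R&=\frac1\ell\,(W-b\,X)^2\,,\\
P-(b+1)\,\tau\,Z&=(X+W)^2+2\,\tau\,Y\,(W-b\,X)+\tau\,(\tau+b+1)\,Y^2\,.
\end{align*}
Completing the square, we obtain
\[
P-(b+1)\,\tau\,Z-\theta\,R=\frac1\ell\,\big(W-b\,X+\ell\,\tau\,Y\big)^2+(b+1)\,\tau\,\big(1-(k-1)\,\tau\big)\,Y^2\,.
\]
If $N=\infty$, then $\theta=1$, and the corresponding identity is the one used in \cite{DNS}:
\[
P-(q-1)\,Z-R=(q-1)\,(X-Y)^2+(2-\gamma-q)\,X^2\,.
\]
Under \eqref{qgamma}, both right hand sides are nonnegative. By \eqref{R} and \eqref{Z}, it follows that $\int P\,d\nu\ge\theta\,K\int\zeta^2\,d\nu$. In view of \eqref{Derivatives},
\begin{equation}\label{Monotone}
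\frac d{dt}\left[\int f'^2\,d\nu-\theta\,K\,\mathcal E_q[f]\right]\le0\;.
\end{equation}

\subsection{The sharp inequalities}

\begin{thm}\label{Thm:LSI}
Let $K>0$, $N\in[2,\infty]$ and $0<\gamma<N/(N-1)$. If $\SK$ holds, then for every finite $q\in[1,q_\gamma]$,
\begin{equation}\label{Main}
\im{|\nabla f|^2}\ge\frac{N-(N-1)\,\gamma}{N-1-(N-2)\,\gamma}\;K\;\mathcal E_q[f]\quad\forall\;f\in H^1(\mu)\;.
\end{equation}
The constant is optimal for each such $q$. In particular, if also $\gamma\le4/(N-1)$, we have the sharp logarithmic Sobolev inequality
\[
\im{f^2\log\frac{f^2}{\|f\|_2^2}}\le\frac2{\theta\,K}\im{|\nabla f|^2}\;.
\]
If $\gamma>4/(N-1)$ or $\gamma\ge N/(N-1)$, then $\SK$ implies no logarithmic Sobolev inequality with a constant depending only on $K$, $N$ and $\gamma$. When $N$ is an integer, these optimality statements hold among smooth unweighted metrics on $S^N$.
\end{thm}

\begin{proof}
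Consider the flow of the previous subsection. By \eqref{Derivatives}, $\int\zeta^2\,d\nu$ is integrable in time. Hence $\int f'^2\,d\nu\to0$ along a sequence of times tending to infinity. Along this sequence, the oscillation of $f$ and $\mathcal E_q[f]$ also tend to $0$. By \eqref{Monotone}, the initial datum satisfies
\[
\int f'^2\,d\nu\ge\theta\,K\,\mathcal E_q[f]\;.
\]
By density in $H^1$ and exhaustion by compact subintervals, this inequality holds on every $K$-needle, for all bounded Lipschitz functions with positive infimum.

Now let $f$ be a smooth positive function on $M$ which is constant outside a compact set. Apply Theorem~\ref{Thm:Loc} with $\xi=f^q$, and let $y_\alpha:=\int f^q\,d\mu_\alpha$. The curves have unit speed for $g$, so the derivative of $f$ along them is bounded by $|\nabla f|$. Hence, for $q\ne2$,
\[
\int|\nabla f|^2\,d\mu_\alpha\ge\frac{\theta\,K'}{q-2}\,\Big(y_\alpha^{2/q}-\int f^2\,d\mu_\alpha\Big)\,.
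\]
For $q=2$, the right hand side is $\frac12\,\theta\,K'\,\big(\int f^2\log f^2\,d\mu_\alpha-y_\alpha\log y_\alpha\big)$. For Dirac masses both expressions vanish. We integrate with respect to $\mathsf P$, let $\varepsilon\to0$, and then let $K'\to K$. Since the $y_\alpha$ lie in a fixed compact subset of $(0,\infty)$, this gives \eqref{Main} for $f$. We obtain it for $f\in C_c^\infty(M)$ by considering $\sqrt{f^2+\delta}$ with $\delta\to0$. The general case follows by density and Fatou's lemma.

For a bounded function $z$ of zero mean, $\mathcal E_q[1+\delta\,z]=\delta^2\,\|z\|_2^2+o(\delta^2)$. Example~1(a) and Lemma~\ref{Lem:Real} therefore show that no constant larger than $\theta\,K$ is possible.

If $N<\infty$, then $\theta\to0$ as $\gamma$ increases to $N/(N-1)$. Since \eqref{S} becomes weaker as $\gamma$ increases, no positive constant is possible for $\gamma\ge N/(N-1)$. If $\gamma>4/(N-1)$, which covers all $\gamma>0$ when $N=\infty$, a uniform logarithmic Sobolev inequality would pass to the exponential measure of Example~2. It fails there for $f=\min\{(s-a)_+,1\}$ as $a\to\infty$.
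\end{proof}

The case $q=1$ is a Lichnerowicz estimate, which can also be derived from Bochner's formula and a refined Kato inequality. The case $N=\infty$, $q=2-\gamma=2/p$ is the result of \cite{DNS}. In the limit $\gamma\to0$, we recover the Sobolev inequalities of \cite{BV} up to the critical exponent $2\,N/(N-2)$.

\subsection{Decay rates and stable minimal hypersurfaces}

As in \cite{DNS,DGGW}, these inequalities give decay estimates for the weighted porous media equation. For a probability density $v$, let $\mathcal H_r[v]:=\frac1{r-1}\,\big(\int v^r\,d\mu-1\big)$ if $r>1$, and $\mathcal H_1[v]:=\int v\log v\,d\mu$.

\begin{cor}
Let $M$ be compact, and assume $\SK$ and \eqref{Range}. Let $m\ge1$ and $r\ge1$ satisfy $2/q_\gamma\le m+r-1\le2$. Then every smooth positive solution of $v_t=Lv^m$ with unit mass and Neumann boundary conditions satisfies
\[
\mathcal H_r[v(t)]\le e^{-2\,\theta\,K\,t}\,\mathcal H_r[v(0)]\quad\forall\;t\ge0\;.
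\]
\end{cor}

\begin{proof}
Let $a=m+r-1$. By \eqref{Main} with $f=v^{a/2}$ and $q=2/a$,
\[
\frac d{dt}\,\mathcal H_r=-\,\frac{4\,m\,r}{a^2}\im{|\nabla f|^2}\le-\,\frac{2\,m\,r}a\,\theta\,K\,\mathcal H_a\;.
\]
We have $m\,r\ge a\ge r$, and $\mathcal H_a\ge\mathcal H_r$ by the convexity of $r\mapsto\int v^r\,d\mu$. Gronwall's lemma gives the result.
\end{proof}

The value $\gamma=1$ satisfies \eqref{Range} in every finite dimension, with $\theta=1$. It arises in the following situation. The bi-Ricci curvature \cite{SY} of an orthonormal pair $(\mathsf e,\mathsf n)$ is $\Ric(\mathsf e,\mathsf e)+\Ric(\mathsf n,\mathsf n)-\sec(\mathsf e,\mathsf n)$. In dimension three it is half the scalar curvature.

\begin{cor}
Let $M^n$, $n\ge2$, be a closed, connected, two-sided stable minimal hypersurface in a manifold whose bi-Ricci curvature is at least $K>0$. Let $\mu$ be its normalized volume. Then
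\[
\mu^+(E)\ge\sqrt K\,I_{n,1}\big(\mu(E)\big)\quad\mbox{and}\quad\im{|\nabla f|^2}\ge K\,\mathcal E_q[f]
\]
for all finite $q\in[1,(n+1)/(n-2)]$. For $n\le5$ this includes the logarithmic Sobolev inequality.
\end{cor}

\begin{proof}
Let $\mathsf n$ be the unit normal, $\mathrm{II}$ the second fundamental form and $\overline\Ric$ the ambient Ricci tensor. The Gauss equation gives $V+|\mathrm{II}|^2+\overline\Ric(\mathsf n,\mathsf n)\ge K$. The stability inequality then implies $\mathrm S(K,n,1)$, and Theorems~\ref{Thm:LG} and~\ref{Thm:LSI} apply.
\end{proof}

\section{Conclusion}

By Theorem~\ref{Thm:Loc} and Lemma~\ref{Lem:Real}, the optimal constants under the spectral condition \eqref{S} are those of the one-dimensional densities which satisfy \eqref{Needle}. Two thresholds result. The value $\gamma=N/(N-1)$ decides whether there is a uniform isoperimetric inequality, and the value $\gamma=4/(N-1)$ decides its type.

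This explains why the criterion of \cite{DNS} becomes pointwise at $p=1$. Without a bound on the dimension, no $\gamma>0$ gives a uniform logarithmic Sobolev inequality. In finite dimension there is a whole interval of admissible values, and Theorem~\ref{Thm:LSI} gives both this interval and the optimal constant. One question is left open here. For $N>2$ and $\gamma<\min\{N,4\}/(N-1)$, Sobolev inequalities hold up to the exponent $2\,N_\gamma/(N_\gamma-2)$ by Corollary~\ref{Cor:Sobolev}, but we have computed their optimal constants only for $q\le q_\gamma$.

\end{document}
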